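\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\title{A direct proof of the dynamical characterisation\\ of f.g. virtually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\cc}{\mathfrak{C}_2}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\maketitle

\begin{abstract}
Bennett and Bleak proved that a finitely generated group is virtually free
exactly when it embeds in R. Thompson's group $V$ so that the translates of
some non-empty open subset of Cantor space are pairwise disjoint. Their argument
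rests on the Muller--Schupp theorem. We give a short direct proof. Its central
step is a count of edge cuts in the Cayley graph, which turns the action on
Cantor space into an action on a tree with finite vertex stabilisers. No use is
made of formal languages, ends, accessibility or quasi-isometries, and nothing
deeper than elementary Bass--Serre theory is assumed.
\end{abstract}

\section{Introduction}

The finitely generated virtually free groups can be recognised in several ways.
They are the finitely generated groups which act on trees with finite vertex
stabilisers \cite{KPS,serre}, and they are the groups with context free word
problem \cite{MS,dunwoody85}. Bennett and Bleak \cite{BB} found a dynamical
description, in terms of the \emph{demonstrable groups} for R. Thompson's group
$V$ introduced by Bleak and Salazar-D\'iaz \cite{BS} (see
Definition~\ref{def:dem}). The purpose of this note is to give a simpler proof
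of their theorem.

\begin{theorem}[Bennett--Bleak]\label{thm:main}
A finitely generated group is demonstrable for $V$ if and only if it is
virtually free.
\end{theorem}

As in \cite{BB}, the ``if'' direction is proved for all countable groups. The
difficulty lies in the other direction, where one has to produce a free subgroup
of finite index. Bennett and Bleak build a push-down automaton for the word
problem and then apply the Muller--Schupp theorem, whose original proof needs
Stallings' theorem on ends \cite{stallings} and Dunwoody's accessibility theorem
\cite{dunwoody85}.

There are now geometric routes as well. Hyde, Skipper and Zaremsky \cite{HSZ}
show that the orbital graphs of a finitely generated subgroup of $V$ are
quasi-isometric to trees, and one can then quote the theorem that a group
quasi-isometric to a tree is virtually free. One can instead use bounded
separation and the theorem of Hume and Mackay \cite{HM}, whose proof ends with
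the same quotation. See \cite[Section~3]{criterion}, which attributes an
argument of this kind to Matte Bon and Triestino, and shows that one point with
finite stabiliser is enough. For related work connecting $V$ with context free
Schreier graphs, see \cite{BDPR,jaspars}.

Each of these three routes leaves the main work to a recognition theorem for
virtually free groups. The closest predecessor of our argument is the proof of
such a theorem by Diekert and Wei\ss{} \cite{DW}, who avoid both Stallings'
theorem and Dunwoody's (see also \cite{antolin}). They select optimal cuts
relative to bi-infinite paths and build a tree from them. To control the vertex
stabilisers, they then attach a block to each vertex, prove that blocks have at
most one end, and bring in finite tree-width. We also build a tree from cuts, but
the finiteness of its vertex stabilisers comes from a single inequality,
Lemma~\ref{lem:count}, which is proved by counting.

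That lemma, and the shortcut it provides, are the contribution of this note. The
other ingredients are known. In particular, we use a norm on cuts due to Bergman
\cite{bergman}, and the nestedness argument for it due to Bowditch and Dunwoody
\cite[8.1]{bowditch} (see also \cite{dicks}). Each ingredient takes only a few
lines in the form we need, so we prove them all and give their sources as we go.

\subsection{Trees and groups}

We will twice recognise a tree by the following \emph{height criterion}. Suppose
the vertices of a connected simple graph have integer heights, adjacent vertices
have different heights, and no vertex has two lower neighbours. Then the graph
is a tree, since a highest vertex on a cycle would have two lower neighbours.

We assume two facts from Bass--Serre theory, both for actions without edge
inversions. A group acting freely on a tree is free \cite[I.3.3]{serre}, and a
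group acting on a tree is the fundamental group of the quotient graph of groups
\cite[I.5.4]{serre}. They have the following classical consequence
(\cite{KPS}, \cite[II.2.6]{serre}).

\begin{lemma}\label{lem:KPS}
If a finitely generated group $G$ acts on a tree with finite vertex stabilisers,
then $G$ is virtually free.
\end{lemma}

\begin{proof}
Subdivide the edges to remove inversions; the stabilisers remain finite. Join
one vertex to its images under a finite generating set. The translates of these
paths form an invariant subtree with finite quotient, so $G$ is the fundamental
group of a finite graph of finite groups.

Let $N$ be a common multiple of the orders of the vertex groups, and let each
vertex group act freely on $\{1,\dots,N\}$. Any two free actions of a finite
group on this set are conjugate. Hence, working outwards along a spanning tree,
we can conjugate our actions to agree on the edge groups of that tree. Send the
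stable letter of each remaining edge to a permutation conjugating the two
actions of its edge group. This gives a homomorphism $G\to\mathrm{Sym}(N)$ which
is injective on the vertex groups. Its kernel has finite index and acts freely
on the subtree, so is free.
\end{proof}

\subsection{Cantor space and R. Thompson's group $V$}

Write $\cc=\{0,1\}^\omega$. For a finite binary word $w$, the \emph{cone} $[w]$
consists of the sequences beginning with $w$. The cones form a basis for the
topology of $\cc$. A \emph{barrier} is a finite list of words whose cones
partition $\cc$. Two barriers $u_1,\dots,u_n$ and $w_1,\dots,w_n$ determine a
\emph{prefix replacement map} $u_iz\mapsto w_iz$ (where $z\in\cc$), and $V$ is
the group of all such maps. It acts on $\cc$ from the right.

Splitting $[w]$ into $[w0]$ and $[w1]$ increases a count of cones by one, so any
two non-empty clopen sets can be partitioned into equally many cones. Applying
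this to two sets and to their complements, we see that $V$ is transitive on the
non-empty proper clopen subsets of $\cc$.

\subsection{On demonstrative embeddings}

\begin{definition}[\cite{BS}]\label{def:dem}
A subgroup $G\le V$ is \emph{demonstrative} if there is a non-empty open set
$U\subseteq\cc$, called a \emph{demonstration set}, such that
$Ug\cap Uh=\emptyset$ for all distinct $g,h\in G$. A group is \emph{demonstrable
for $V$} if it is isomorphic to a demonstrative subgroup of $V$.
\end{definition}

To show that $G$ is demonstrable, it is enough to find a homomorphism $G\to V$
and a non-empty open set $U$ with $U\cap Ug=\emptyset$ for all $g\neq1$, since
such a homomorphism is automatically injective.

\medskip\noindent\emph{Implications.}
By \cite[Theorem~1.2]{BS}, the restricted wreath product $H\wr D$ embeds in $V$
whenever $H\le V$ and $D$ is demonstrable. So Proposition~\ref{prop:if} below
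also recovers the application given in \cite{BB}.

\begin{corollary}
If $H\le V$ and $D$ is countable and virtually free, then $H\wr D$ embeds in $V$.
\end{corollary}

\section{The Main Results}

\subsection{Countable virtually free groups are demonstrable}

Here we use the classical ping-pong construction for a free group, followed by
an induced action. Closure of the demonstrable groups under finite index
overgroups is due to Berns-Zieve et al.\ \cite{fry}.

\begin{prop}\label{prop:if}
Every countable virtually free group $G$ is demonstrable for $V$.
\end{prop}

\begin{proof}
Let $F_2$ be free on $a,b$, and let $P_a,P_{a^{-1}},P_b,P_{b^{-1}}$ be the cones
$[100]$, $[101]$, $[110]$, $[111]$. Choose images of $a$ and $b$ in $V$ so that
\[
(\cc\setminus P_{s^{-1}})s=P_s
\]
for $s=a,b$. Taking complements gives the same equation for $s=a^{-1},b^{-1}$.
By induction on length, a reduced word with last letter $s$ carries $[0]$ into
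$P_s$. Thus $[0]\cap[0]f=\emptyset$ for every non-trivial $f\in F_2$.

Let $F\le G$ be free of finite index $m$. Being countable, $F$ embeds in $F_2$,
and so acts on $\cc$. Take right coset representatives $t_1=1,t_2,\dots,t_m$ and
a barrier $c_1,\dots,c_m$. For $g\in G$ and $z\in\cc$, put
\[
(c_iz)g=c_j(zf),\qquad\text{where } t_ig=ft_j \text{ and } f\in F.
\]
This is an action of $G$ by prefix replacement maps. If $g\notin F$, then $g$
carries $[c_1]$ to a different cone $[c_j]$. If $1\ne g\in F$, then $g$ carries
$[c_10]$ into $[c_11]$. Hence $[c_10]$ is a demonstration set.
\end{proof}

\subsection{Finitely generated demonstrable groups are virtually free}

\begin{prop}\label{prop:onlyif}
Every finitely generated demonstrative subgroup $G\le V$ is virtually free.
\end{prop}

Fix such a group $G$ and a finite generating set $S=S^{-1}$ with $1\notin S$.
Let $\Gamma$ be the Cayley graph, with vertex set $G$ and edges $\{h,hs\}$ for
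$s\in S$. The group $G$ acts on $\Gamma$ by left multiplication.

We first map $G$ into a tree $T$, without any equivariance. We then use cuts of
$\Gamma$ to build a second tree on which $G$ acts, and we use $T$ to show that
the stabilisers are finite. The tree $T$ is the one in \cite[Section~1]{HSZ},
and the next lemma is our only use of the dynamics.

\begin{lemma}\label{lem:shift}
There are a $3$-regular tree $T$, an injection $\phi$ of $G$ into its vertex
set, and an integer $L\geq1$ such that $d_T(\phi(h),\phi(hs))\le L$ for all
$h\in G$ and $s\in S$.
\end{lemma}

\begin{proof}
A demonstration set is uncountable, so contains a sequence $x$ which is not
eventually periodic. Let $\sigma\colon\cc\to\cc$ delete the first letter. Let
$T$ be the component of $x$ in the graph on $\cc$ which joins each $y$ to
$\sigma(y)$. Each vertex $y$ of $T$ satisfies $\sigma^m(y)=\sigma^n(x)$ for some
$m,n$, and its height $m-n$ is well defined because $x$ is not eventually
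periodic. The vertex $y$ has one lower neighbour, $\sigma(y)$, and two higher
ones, $0y$ and $1y$. So $T$ is a $3$-regular tree.

Replacing a prefix $u$ by $w$ moves a vertex of $T$ a distance at most
$|u|+|w|$. Let $L$ bound these numbers over the finitely many replacements
defining the elements of $S$, and put $\phi(h)=xh$. This map is injective
because $x$ lies in a demonstration set.
\end{proof}

For $A\subseteq G$, write $A^c=G\setminus A$. We say that $A$ \emph{separates}
two vertices if it contains exactly one of them. Its \emph{boundary} $\delta A$
is the set of edges of $\Gamma$ whose endpoints it separates. We call $A$ a
\emph{cut} if $\delta A$ is finite and non-empty, and then $|\delta A|$ is its
\emph{weight}. A cut $A$ is a \emph{bond} if both $A$ and $A^c$ induce connected
subgraphs. The following facts are standard; for the third, see \cite{TW}.

\begin{lemma}\label{lem:bonds}
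Let $A$ be a cut and let $k\ge0$ be an integer.
\begin{enumerate}
\item If $A$ is not a bond, then $A$ or $A^c$ is a disjoint union of two cuts
$B,C$ with $\delta A=\delta B\sqcup\delta C$.
\item If $A$ separates two vertices, then so does some bond $B$ with
$\delta B\subseteq\delta A$.
\item The bonds of weight at most $k$ form finitely many $G$-orbits, and only
finitely many of them separate any two given vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), split a disconnected side into two non-empty parts with no edge between
them. A pair separated by $A$ is separated by one of these parts, so (2) follows
by induction on weight.

For (3), we show by induction on $k$ that, in any connected graph $X$, an edge
$e$ lies in the boundary of only finitely many bonds of weight at most $k$. There
are none if $k=0$. If $X-e$ is disconnected, such a bond is one of its two
components. Otherwise, fix a path in $X-e$ joining the endpoints of $e$. Such a
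bond is then a bond of $X-e$, of weight at most $k-1$, whose boundary contains an
edge of this path, and the induction is complete. Now (3) follows, because every
boundary in $\Gamma$ has a translate containing an edge at $1$, and a cut
separating two vertices has a boundary edge on any fixed path between them.
\end{proof}

To build a tree we need cuts which do not cross, and weight alone does not select
them. For example, when $\Gamma$ is a square, the two ways of halving it into
adjacent pairs cross each other, and have the same weight as a single vertex.
However, a half separates both diagonal pairs and a single vertex separates only
one. Bergman's norm \cite{bergman} breaks ties in just this way.

\begin{definition}
The \emph{norm} of a cut $A$ is the sequence $\norm{A}=(n_1,n_2,\dots)$, where
$n_r$ is the number of unordered pairs of vertices at distance $r$ in $\Gamma$
which $A$ separates. Norms are added termwise and ordered lexicographically. The
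cut $A$ is \emph{reducible} if $A$ or $A^c$ is a disjoint union of two cuts, each
of norm less than $\norm{A}$. Otherwise $A$ is \emph{irreducible}.
\end{definition}

Each $n_r$ is finite, since the pairs it counts are joined by paths of length $r$
through $\delta A$. The first term $n_1$ is the weight. Norms and irreducibility
are unchanged by complementation and by the action of $G$, and irreducible cuts
are bonds by Lemma~\ref{lem:bonds}(1). The next lemma is the argument of Bergman,
Bowditch and Dunwoody mentioned in the introduction.

\begin{lemma}\label{lem:nested}
If $A$ and $B$ are irreducible, then one of the four \emph{corners} $A\cap B$,
$A\setminus B$, $B\setminus A$, $A^c\cap B^c$ is empty.
\end{lemma}

\begin{proof}
Otherwise all four corners are cuts. After complementing $A$ or $B$ as needed, we
may assume that $A\cap B$ has the least norm among them. Since
$A=(A\cap B)\sqcup(A\setminus B)$ is irreducible, we get
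$\norm{A\setminus B}\ge\norm{A}$. Likewise $\norm{B\setminus A}\ge\norm{B}$.

A pair with one vertex in $A\cap B$ and one in $A^c\cap B^c$ is separated by both
of $A,B$ and by neither of $A\setminus B,B\setminus A$. Every other pair is
separated by as many of $A,B$ as of $A\setminus B,B\setminus A$. Pairs of the
first kind exist, so $\norm{A\setminus B}+\norm{B\setminus A}<\norm{A}+\norm{B}$,
a contradiction.
\end{proof}

Put $K=2^L|S|$, let $\E$ be the set of irreducible cuts of weight at most $K$,
and define
\[
\rho(g)=\bigl|\{E\in\E : E \text{ separates } 1 \text{ and } g\}\bigr|.
\]
This is finite by Lemma~\ref{lem:bonds}(3). We now come to the central step.
(The idea of measuring a tree-like graph by all its small cuts also appears in
\cite{CPTT}.)

\begin{lemma}\label{lem:count}
There is a constant $c$ such that $d_T(\phi(1),\phi(g))\le c\,\rho(g)$ for all
$g\in G$.
\end{lemma}

\begin{proof}
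Let $\beta(g)$ be the number of bonds of weight at most $K$ which separate $1$
and $g$. We compare each side of the inequality with $\beta(g)$.

\medskip\noindent\textbf{From edges of $T$ to bonds.}
For each edge $e$ on the geodesic from $\phi(1)$ to $\phi(g)$, let $A_e$ be the
preimage under $\phi$ of the component of $T-e$ containing $\phi(1)$. Then $A_e$
separates $1$ and $g$. An edge $\{h,hs\}$ of $\Gamma$ lies in $\delta A_e$
exactly when the geodesic from $\phi(h)$ to $\phi(hs)$ uses $e$. That geodesic
has length at most $L$, which has two consequences.

First, the endpoint in $A_e$ of an edge of $\delta A_e$ maps to one of the
$2^L-1$ vertices on its side of $e$ at distance less than $L$ from $e$. As $\phi$
is injective, $A_e$ is a cut of weight at most $K$. By Lemma~\ref{lem:bonds}(2)
we can choose a bond $B_e$ separating $1$ and $g$ with
$\delta B_e\subseteq\delta A_e$. Secondly, an edge of $\Gamma$ lies in
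$\delta A_e$ for at most $L$ edges $e$, so no bond is chosen more than $L$ times.
Therefore
\begin{equation}\label{eq:beta}
d_T(\phi(1),\phi(g))\le L\,\beta(g).
\end{equation}

\noindent\textbf{From bonds to irreducible cuts.}
For a cut $A$, put
\[
\ell_A(g)=\bigl|\{h\in G: hA \text{ separates } 1 \text{ and } g\}\bigr|,
\]
and call $A$ \emph{good} if the function $\ell_A$ is bounded above by a constant
multiple of $\rho$. We have $\ell_{A^c}=\ell_A$ and
$\ell_{B\sqcup C}\le\ell_B+\ell_C$. So $A$ is good whenever $A$ or $A^c$ is a
disjoint union of two good cuts. Also, every $E\in\E$ is good. Indeed, the
stabiliser of $E$ acts freely on the non-empty set of vertices of $E$ incident
with $\delta E$, so has order at most $K$, and hence $\ell_E\le K\rho$.

We claim that every cut of weight at most $K$ is good. If not, consider the
counterexamples of least weight. They are bonds by Lemma~\ref{lem:bonds}(1), so
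they have only finitely many different norms by Lemma~\ref{lem:bonds}(3). As the
weight is the first term of the norm, one of them, say $A$, has least norm among
all counterexamples. Since $A\notin\E$, it is reducible. Its two parts have
smaller norm, and thus weight at most $K$, so both are good. Then $A$ is good, a
contradiction.

Finally, let $B_1,\dots,B_n$ represent the orbits of bonds of weight at most $K$.
Then $\beta\le\ell_{B_1}+\dots+\ell_{B_n}$, and each $B_i$ is good. Together with
\eqref{eq:beta}, this proves the lemma.
\end{proof}

It remains to assemble $\E$ into a tree. This is Dunwoody's structure tree
\cite{dunwoody79}, which we describe by choices of sides, as in \cite{sageev}.

\begin{lemma}\label{lem:tree}
The group $G$ acts on a tree so that $\rho$ is bounded on each vertex stabiliser.
\end{lemma}

\begin{proof}
Put $o=\{E\in\E:1\in E\}$, so that $|o\sd go|=\rho(g)$, where $\sd$ denotes
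symmetric difference. Call $v\subseteq\E$ a \emph{vertex} if $v$ contains exactly
one of each pair $E,E^c$ in $\E$, no two members of $v$ are disjoint, and
$v\sd o$ is finite. Join two vertices when they differ on exactly one pair. Then
$o$ is a vertex, and $G$ acts on this graph because $\rho$ takes finite values.

Give $v$ the height $|v\setminus o|$. Adjacent vertices differ in height by one,
and only $o$ has height zero. Let $v\ne o$. Any two members of $v\setminus o$
meet each other and omit $1$, so by Lemma~\ref{lem:nested} one contains the
other. Thus $v\setminus o$ is a finite non-empty chain. A lower neighbour of $v$
must come from replacing some $E$ in this chain by $E^c$. The result is a vertex
exactly when no other member of $v$ is contained in $E$. Such a member would omit
$1$ and so belong to the chain. Hence $v$ has exactly one lower neighbour, given
by the least member of the chain. The graph is therefore connected, and it is a
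tree by the height criterion.

If $gv=v$, then $\rho(g)=|o\sd go|\le|o\sd v|+|gv\sd go|=2|o\sd v|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:onlyif}]
Let $H$ be a vertex stabiliser for the action in Lemma~\ref{lem:tree}. Then
$\rho$ is bounded on $H$, so $\phi(H)$ lies in a ball of $T$ by
Lemma~\ref{lem:count}. Balls in $T$ are finite and $\phi$ is injective, so $H$ is
finite. By Lemma~\ref{lem:KPS}, $G$ is virtually free.
\end{proof}

Propositions \ref{prop:if} and \ref{prop:onlyif} together prove
Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{antolin} Y. Antol\'in, \emph{On Cayley graphs of virtually free groups},
arXiv:0911.2177.

\bibitem{BB} D. Bennett and C. Bleak, \emph{A dynamical definition of f.g.
virtually free groups}, Internat. J. Algebra Comput. \textbf{26} (2016),
105--121.

\bibitem{bergman} G. M. Bergman, \emph{On groups acting on locally finite
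graphs}, Ann. of Math. \textbf{88} (1968), 335--340.

\bibitem{fry} R. Berns-Zieve, D. Fry, J. Gillings, H. Hoganson and H. Mathews,
\emph{Groups with context-free co-word problem and embeddings into Thompson's
group $V$}, in Topological Methods in Group Theory, Cambridge University Press,
2018.

\bibitem{BS} C. Bleak and O. Salazar-D\'iaz, \emph{Free products in R. Thompson's
group $V$}, Trans. Amer. Math. Soc. \textbf{365} (2013), 5967--5997.

\bibitem{BDPR} C. Bodart, D. D'Angeli, D. Perego and E. Rodaro, \emph{A
graph-theoretical characterisation of subgroups of Thompson's group $V$},
arXiv:2608.02111.

\bibitem{bowditch} B. H. Bowditch, \emph{Groups acting on Cantor sets and the end
structure of graphs}, Pacific J. Math. \textbf{207} (2002), 31--60.

\bibitem{CPTT} R. Chen, A. Poulin, R. Tao and A. Tserunyan, \emph{Tree-like
graphings, wallings, and median graphings of equivalence relations}, preprint,
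2023.

\bibitem{criterion} \emph{A criterion for virtual freeness in Thompson's group
$V$}, preprint, arXiv:2612.35299.

\bibitem{dicks} W. Dicks, \emph{An improved proof of the Almost Stability
Theorem}, arXiv:1811.00913.

\bibitem{DW} V. Diekert and A. Wei\ss, \emph{Context-free groups and their
structure trees}, arXiv:1202.3276.

\bibitem{dunwoody79} M. J. Dunwoody, \emph{Accessibility and groups of
cohomological dimension one}, Proc. London Math. Soc. \textbf{38} (1979),
193--215.

\bibitem{dunwoody85} M. J. Dunwoody, \emph{The accessibility of finitely
presented groups}, Invent. Math. \textbf{81} (1985), 449--457.

\bibitem{HM} D. Hume and J. M. Mackay, \emph{Poorly connected groups},
arXiv:1904.04639.

\bibitem{HSZ} J. Hyde, R. Skipper and M. C. B. Zaremsky, \emph{Action graphs,
semiconjugacy, and non-embedding in Thompson's group $V$}, arXiv:2605.20564.

\bibitem{jaspars} H. Jaspars, \emph{On context-free subgroups and R. Thompson's
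group $V$}, arXiv:2608.01168.

\bibitem{KPS} A. Karrass, A. Pietrowski and D. Solitar, \emph{Finite and infinite
cyclic extensions of free groups}, J. Austral. Math. Soc. \textbf{16} (1973),
458--466.

\bibitem{MS} D. E. Muller and P. E. Schupp, \emph{Groups, the theory of ends, and
context-free languages}, J. Comput. System Sci. \textbf{26} (1983), 295--310.

\bibitem{sageev} M. Sageev, \emph{Ends of group pairs and non-positively curved
cube complexes}, Proc. London Math. Soc. \textbf{71} (1995), 585--617.

\bibitem{serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{stallings} J. Stallings, \emph{Group theory and three-dimensional
manifolds}, Yale University Press, 1971.

\bibitem{TW} C. Thomassen and W. Woess, \emph{Vertex-transitive graphs and
accessibility}, J. Combin. Theory Ser. B \textbf{58} (1993), 248--268.

\end{thebibliography}
\end{document}
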